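\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{pte}[theo]{Property}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Zf}{\ZZ\bigl[\tfrac15\bigr]}

\title{\textbf{Line bundles on pinwheel tilings, their mean curvature and a short proof of the gap-labelling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Moustafa's gap-labelling theorem for the pinwheel tiling, including the value $\frac1{264}\ZZ[\frac15]$ of the group of labels. A projection is turned into an explicit line bundle on the plane whose mean curvature is its trace. Stokes' formula expresses this mean curvature through the frequencies of edges and vertices, and these are computed by hand. The proof uses no $KK$-theory, no index theorem and no cohomology.
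\end{abstract}

\tableofcontents

\section{Introduction}

In a spectral gap, the integrated density of states of an aperiodic solid is the trace of a projection. Bellissard's gap-labelling conjecture \cite{Bel} predicts that such traces are integer combinations of frequencies of patches. For tilings with finitely many patches of each size up to translation, it was studied with the Pimsner--Voiculescu sequence \cite{Bel,vE} and then with index theory \cite{BBG,BO,KP}. See \cite{Mat} for a recent account, including the integrality problems that remain in high dimension.

The pinwheel tiling of Conway and Radin \cite{Rad94} lies outside this setting. Its tiles have infinitely many orientations, so the relevant group is $\RR^2\rtimes S^1$, and this group does not act freely on the hull. The gap-labelling for this tiling is due to Moustafa \cite{Mou1,Mou2}.

\medskip\noindent
\textbf{Theorem \ref{main}.} \textit{Let $\Omega$ be the hull of the pinwheel tiling, $\mu$ its invariant probability measure, $\tau^\mu$ the associated trace and $\mu^t$ the induced measure on the canonical transversal $\Xi$. Then
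$$\tau^\mu_*\Bigl(K_0\bigl(C(\Omega)\rtimes\RR^2\rtimes S^1\bigr)\Bigr)=\mu^t\bigl(C(\Xi,\ZZ)\bigr)=\frac1{264}\,\ZZ\Bigl[\frac15\Bigr].$$}

\noindent
Moustafa's proof, the only earlier one we know of, takes two papers. In \cite{Mou2}, the $K_0$-group is described by the Dirac--dual Dirac method, and the trace is evaluated with Connes' measured index theorem. The classes coming from the six tilings with a half-turn symmetry are treated separately. In \cite{Mou1}, the top \v Cech cohomology of the hull is identified with a group of coinvariants by means of PV cohomology. The number $264$ is then read from the Perron--Frobenius vector of the substitution on $108$ collared tiles.

We bound the trace of a given projection directly, without describing the $K_0$-group or the cohomology. Let $\FF$ be the $\ZZ[\frac15]$-module generated by the frequencies of the edge stars and vertex stars of the tiling. There are three steps.
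\begin{enumerate}
\item If a line bundle on the plane depends locally on the tiling, its mean curvature lies in $\FF$ (Proposition \ref{stokes}). This is Stokes' formula, and symmetric tilings need no special treatment.
\item The trace of a projection is the mean curvature of such a bundle (Proposition \ref{bundle}). The bundle is built from finite matrices.
\item $\FF=\frac1{264}\ZZ[\frac15]$ (Proposition \ref{freq}). This comes down to two linear equations and four words of length eight.
\end{enumerate}
Beyond textbook material, we quote only the basic properties of the hull (Property \ref{basic}) and Brown's theorem on full corners.

Several ingredients have known sources. The algebra of local operators is Kellendonk's \cite{Kel95}, and our local line bundles follow his idea of pattern equivariance \cite{Kel03}. Coupling a projection to a slowly varying Bott projection is a concrete form of the dual Dirac construction \cite{Kas}, in the spirit of asymptotic morphisms \cite{CH} and of the spectral localizer \cite{LS}. The relative determinant line is classical \cite{PS}. Cutting the plane into pieces attached to edges and vertices, and following the pinwheel edges and vertices under substitution, are ideas of Barge, Diamond, Hunton and Sadun \cite{BDHS}. Baake, Frettl\"oh and Grimm \cite{BFG} gave the frequencies of kites, dominoes and vertex stars, and announced the value of the frequency module. We derive the frequencies that we need. The contribution here is the direct route from a projection to these frequencies, together with a short way of computing them.

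Section 2 fixes notation and passes to local operators. Section 3 contains the first two steps. Section 4 proves the theorem and carries out the third step.

\section{Reminders}

\subsection{The pinwheel substitution and its hull}

Let $G=\RR^2\rtimes S^1$ be the group of direct isometries of the plane, which we call \textbf{motions}. It acts on tilings on the right, by $Tg=g^{-1}(T)$. Its Haar measure $dg$ is the product of Lebesgue measure and the Haar probability of $S^1$.

A \textbf{tile} is a right triangle with legs $1$ and $2$, so it has area $1$. We regard it as a quadrilateral. Its corners are the vertex $A$ of smallest angle, the other acute vertex $B$, the right angle $C$, and the midpoint $M$ of $AC$. It has one \textbf{long} edge, oriented $A\to B$, and three \textbf{short} edges, oriented $A\to M\to C\to B$.

The substitution $\sigma$ dilates by $\sqrt5$ about the origin and cuts each dilated tile into five tiles. Up to an isometry, direct or not, the cutting is the one in Figure \ref{subst}.

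\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\draw[thick] (-2,1)--(3,1)--(2,-1)--cycle;
\draw (0,1)--(0,0)--(2,1)--(2,-1);
\draw (0,0)--(2,0);
\foreach \x/\y in {-2/1,-1/1,0/1,1/1,2/1,3/1,0/0,1/0,2/0,2/-1}
  \fill (\x,\y) circle (1.3pt);
\node[left] at (-2,1) {$A=(-2,1)$};
\node[right] at (3,1) {$B=(3,1)$};
\node[right] at (2,-1) {$C=(2,-1)$};
\node[below left] at (0,0) {$M=(0,0)$};
\node at (-0.55,0.65) {$t_1$};
\node at (0.55,0.65) {$t_2$};
\node at (1.45,0.33) {$t_3$};
\node at (1.45,-0.33) {$t_4$};
\node at (2.33,0.45) {$t_5$};
\end{tikzpicture}
$$\begin{array}{c|ccccc}
 & t_1&t_2&t_3&t_4&t_5\\ \hline
A&(-2,1)&(2,1)&(0,0)&(0,0)&(2,-1)\\
M&(-1,1)&(1,1)&(1,0)&(1,0)&(2,0)\\
C&(0,1)&(0,1)&(2,0)&(2,0)&(2,1)\\
B&(0,0)&(0,0)&(2,1)&(2,-1)&(3,1)
\end{array}$$
\caption{The substitution, and the corners of the five tiles.}
\label{subst}
\end{figure}

The \textbf{hull} $\Omega$ consists of the tilings all of whose finite patches occur, up to a motion, in some $\sigma^n(t)$ with $t$ a tile. Two tilings are close if they agree on a large ball about the origin after a small motion. The following facts are standard.

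\begin{pte}[\cite{Rad94,Rad95,RS}]\label{basic}
The space $\Omega$ is compact, and there are finitely many patches of each diameter up to motion. The map $\sigma$ is a homeomorphism of $\Omega$. There is exactly one $G$-invariant probability measure $\mu$ on $\Omega$.
\end{pte}

Both $\sigma$ and the reflections map $\Omega$ onto itself and normalize the action of $G$. By uniqueness, they preserve $\mu$.

Under $\sigma$, a short edge becomes one long edge with the same orientation, and a long edge becomes five short edges. The five quadrilaterals of Figure \ref{subst} meet edge to edge. By induction, so do the tiles of every $\sigma^n(t)$, and hence those of every $T\in\Omega$.

A \textbf{cell} of $T$ is a vertex, an edge or a tile. Its \textbf{star} is the set of tiles containing it. Two cells have the same \textbf{type} if a motion carries the first cell and its star onto the second cell and its star. There are finitely many types. The \textbf{frequency} $f(c)$ of a type $c$ is the $\mu$-mean number of cells of that type per unit area. We put
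$$\FF=\sum_c f(c)\,\Zf,$$
where $c$ runs over the types of edges and vertices. This group is countable.

\subsection{The canonical transversal and local operators}

Fix two mirror-image tiles $t_+$ and $t_-$ with the origin in their interior. Each tile $t$ is the image of one of them under a unique motion $g_t$. The point $x_t=g_t(0)$ is the \textbf{puncture} of $t$. The \textbf{canonical transversal} $\Xi$ is the set of $T\in\Omega$ containing $t_+$ or $t_-$. It is compact and totally disconnected, and $Tg\in\Xi$ exactly when $g=g_t$ for some $t\in T$. The induced measure $\mu^t$ is defined by requiring $\mu$ to be locally the product of $\mu^t$ and $dg$. In other words,
\begin{equation}\label{campbell}
\int_\Omega\sum_{t\in T}\Phi(Tg_t,g_t)\,d\mu(T)=\int_\Xi\int_G\Phi(T,g)\,dg\,d\mu^t(T)
\qquad\bigl(\Phi\in C_c(\Xi\times G)\bigr).
\end{equation}
Thus $\mu^t(U)$ is the mean number, per unit area, of tiles $t$ with $Tg_t\in U$.

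The algebra $\Aa=C(\Omega)\rtimes G$ is a completion of $C_c(\Omega\times G)$. A function $k$ defines operators $k_T$ on $L^2(G)$ with kernels $k_T(g,h)=k(Tg,g^{-1}h)$. Since $G$ is amenable, $\|k\|=\sup_T\|k_T\|$. The trace is given by $\tau^\mu(k)=\int k(T,1)\,d\mu(T)$.

\begin{defi}
A \textbf{local operator} of range $r$ is a family $a$ of operators $a_T$ on $\ell^2(T)$, $T\in\Omega$, with two properties. First, $a_T(s,t)=0$ if $|x_s-x_t|>r$. Second, the other entries $a_T(s,t)$ depend only on the class, up to motion, of the patch of tiles within distance $r$ of $x_s$, with $s$ and $t$ marked.
\end{defi}

Local operators form a unital $*$-algebra. Let $\Bb$ be its completion for the norm $\sup_T\|a_T\|$. For $a\in M_N(\Bb)$, put
$$\tau(a)=\int_\Xi\tr a_T(t_0,t_0)\,d\mu^t(T),$$
where $t_0$ is the tile containing the origin. The next lemma is the usual passage to a transversal.

\begin{lem}\label{discrete}
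The group $\tau^\mu_*(K_0(\Aa))$ is generated by the numbers $\tau(p)$, where $p$ is a projection in some $M_N(\Bb)$.
\end{lem}

\begin{proof}
For $\eta\in C_c(\Xi\times G)$, define $V^\eta_T:\ell^2(T)\to L^2(G)$ by $\delta_t\mapsto\eta(Tg_t,g_t^{-1}\,\cdot\,)$. The families $V^\eta(V^\zeta)^*$ belong to $C_c(\Omega\times G)$, and their span is dense in $\Aa$. To see the density, take $\phi\geqslant0$ in $C_c(G)$, positive on the motions that send the origin into $t_+\cup t_-$. For $k\in C_c(\Omega\times G)$ we have
$$k_T(g,h)=\sum_{t\in T}\Phi(Tg_t,g_t^{-1}g,g_t^{-1}h),\qquad
\Phi(T,g,h)=\frac{\phi(g)\,k_T(g,h)}{\sum_{s\in T}\phi(g_s^{-1}g)}.$$
The function $\Phi\in C_c(\Xi\times G\times G)$ is a uniform limit, with supports in a fixed compact set, of sums of products $\eta(T,g)\overline{\zeta(T,h)}$.

Now take $\xi\in C_c(G)$ of $L^2$-norm $1$, supported on motions that send the origin into the interior of $t_+\cap t_-$, and put $V=V^\xi$. Each $V_T$ is an isometry, so $E=VV^*$ is a projection in $\Aa$. It is full, because $V^\eta(V^\zeta)^*=(V^\eta V^*)\,E\,(V(V^\zeta)^*)$.

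The map $a\mapsto VaV^*$ embeds $\Bb$ in $E\Aa E$. It is onto: for $k\in C_c(\Omega\times G)$, the entries of $V^*kV$ vanish far from the diagonal and are continuous functions of $(Tg_s,g_s^{-1}g_t)$, so $V^*kV$ is a norm limit of local operators. By \eqref{campbell},
$$\tau^\mu(VaV^*)=\int_\Omega\sum_{t\in T}|\xi(g_t^{-1})|^2\,a_T(t,t)\,d\mu(T)=\tau(a).$$
Finally, the inclusion of a full corner in a separable $C^*$-algebra induces an isomorphism on $K_0$, by Brown's theorem \cite{Br}.
\end{proof}

\section{Local line bundles and their mean curvature}

\subsection{Mean curvature and frequencies}

\begin{defi}
A \textbf{local line bundle} $\LL$ of range $r$ consists of the following data.
\begin{enumerate}
\item For each $T\in\Omega$, a smooth Hermitian line bundle $\LL_T$ on $\RR^2$ with a unitary connection.
\item Whenever $U\subset\RR^2$ is open and a motion $g$ carries the tiles of $T$ at distance $<r$ from $U$ onto the tiles of $T'$ at distance $<r$ from $gU$, a lift of $g$ to an isomorphism $\LL_T|_U\to\LL_{T'}|_{gU}$ preserving metric and connection.
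\end{enumerate}
The lifts must be compatible with restriction and composition.
\end{defi}

Write the curvature of $\LL_T$ as $2\pi i\,\kappa_T(w)\,dw_1\wedge dw_2$. Then $\kappa_T(w)=\kappa_{T-w}(0)$, and this is continuous in $T$. The \textbf{mean curvature} of $\LL$ is
$$\kappa(\LL)=\int_\Omega\kappa_T(0)\,d\mu(T).$$

\begin{prop}\label{stokes}
The mean curvature of a local line bundle belongs to $\FF$.
\end{prop}

\begin{proof}
Pull $\LL_{\sigma^nT}$ back by $w\mapsto5^{n/2}w$. This gives a local line bundle of range $5^{-n/2}r$. Its mean curvature is $5^n\kappa(\LL)$, because $\sigma$ preserves $\mu$. Since $\FF$ is a $\ZZ[\frac15]$-module, we may assume that the range is as small as we like.

Cut each edge into three equal segments, and cone each segment to the punctures of the two adjacent tiles. The cones over the middle segment of an edge $e$ form a polygon $P_e$. The cones over the segments ending at a vertex $v$ form a polygon $P_v$. These polygons tile the plane. Their boundaries are made of arcs $\gamma_{e,v}$, one for each edge $e$ and endpoint $v$ of $e$. The arc $\gamma_{e,v}$ joins two punctures and separates $P_e$ from $P_v$. Distinct arcs meet only at punctures.

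Each $P_c$ lies in the interior of the union of the star of $c$, and there are finitely many types. So, if the range is small enough, a motion matching two cells and their stars lifts to the bundles near the two polygons. Likewise, a motion matching two tiles lifts near their punctures.

We choose a unit section $\psi$ over the arcs. First choose a unit vector over the puncture of one tile of each type, and transport it to all tiles of that type. Next, for each type of edge with a marked endpoint, choose a piecewise smooth unit section over one arc $\gamma_{e,v}$ with the prescribed values at its two ends. Transport it to all arcs of that type. Both transports are unambiguous, because only the identity motion preserves a tile, or an edge with a marked endpoint.

Write $\nabla\psi=\theta\psi$ along the arcs. For an edge or a vertex $c$, put
$$d(c)=\int_{P_c}\kappa_T(w)\,dw-\frac1{2\pi i}\int_{\partial P_c}\theta .$$
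Both terms depend only on the type of $c$. Moreover $d(c)$ is an integer. Indeed, let $\psi_0$ be a smooth unit section of $\LL_T$ over the plane, with $\nabla\psi_0=\theta_0\psi_0$, and write $\psi=u\psi_0$. The curvature is $d\theta_0$, and $\theta=\theta_0+du/u$. By Stokes' formula, $-d(c)$ is the winding number of $u$ along $\partial P_c$.

Sum $d(c)$ over the edges and vertices in a disc of radius $R$. The integrals of $\theta$ cancel in pairs, except along $O(R)$ arcs, each of which gives a bounded contribution. Integrate over $\Omega$, divide by $\pi R^2$ and let $R\to\infty$. We obtain $\kappa(\LL)=\sum_cd(c)f(c)$, where the sum is over the types of edges and vertices.
\end{proof}

\subsection{The line bundle of a projection}

\begin{prop}\label{bundle}
For each projection $p\in M_N(\Bb)$, there is a local line bundle with mean curvature $\tau(p)$.
\end{prop}

\begin{proof}
\emph{The Bott projection.} Identify $\RR^2$ with $\CC$. Let $\alpha$ be a smooth real function on $[0,\infty)$ that vanishes near $0$ and equals $\pi/2$ on $[1,\infty)$. Let $q(z)\in M_2(\CC)$ be the projection onto the unit vector
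$$y(z)=\Bigl(\cos\alpha(|z|),\ \tfrac z{|z|}\sin\alpha(|z|)\Bigr).$$
For $|z|\geqslant1$ it equals $q_\infty=\operatorname{diag}(0,1)$. For $\lambda\in S^1$ we have $q(\lambda z)=\rho_\lambda q(z)\rho_\lambda^*$, where $\rho_\lambda=\operatorname{diag}(1,\lambda)$. Put $\beta=\tr\bigl(q[\partial_1q,\partial_2q]\bigr)$. Since $\tr(q\,dq\wedge dq)=d(y^*dy)$, Stokes' formula gives
\begin{equation}\label{bott}
\int_{\RR^2}\beta=\int_{|z|=1}y^*dy=2\pi i .
\end{equation}

\emph{A family of projections.} We work on $\HH_T=\ell^2(T)\otimes\CC^N\otimes\CC^2$, with $M_N(\Bb)$ acting on the first two factors. Let $L>0$ and $w\in\RR^2$. For a bounded Lipschitz function $\phi:\RR^2\to M_2(\CC)$, let $\hat\phi$ be the operator that acts at the tile $t$ by $\phi((w-x_t)/L)$ on the last factor. If $a$ is local, $[a,\hat\phi]$ has boundedly many nonzero entries in each row and column, each of size $O(1/L)$. Since $p$ is a norm limit of local operators,
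\begin{equation}\label{comm}
\|[p,\hat\phi]\|\to0\quad\text{as }L\to\infty,\text{ uniformly in $T$ and $w$.}
\end{equation}

Put $b=q-q_\infty$. For a self-adjoint $N\times N$ matrix $a$ of local operators, of range $r$, define the self-adjoint operator
$$X(w)=q_\infty+\tfrac12\bigl(a\hat b+\hat ba\bigr).$$
We compare it with $Y=q_\infty+p\hat b=p\hat q+(1-p)q_\infty$. We have
$$\|X-Y\|\leqslant\|a-p\|+\|[p,\hat b]\|,\qquad Y^2-Y=p\,[\hat b,p]\,\hat b .$$
By \eqref{comm}, there are $\varepsilon>0$ and $L_0$ such that, if $\|a-p\|<\varepsilon$ and $L>L_0$, the spectrum of $X(w)$ lies within $\frac14$ of $\{0,1\}$ for all $T$ and $w$. Call such pairs $(a,L)$ \emph{admissible}. They form a convex set. For an admissible pair,
\begin{equation}\label{riesz}
Q(w)=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}\bigl(\zeta-X(w)\bigr)^{-1}d\zeta
\end{equation}
is an orthogonal projection that depends smoothly on $w$.

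\emph{The determinant line.} Let $S\subset T$ be a finite set containing every tile whose puncture is within $L+r+1$ of a point $w_0$, and let $\HH_S\subset\HH_T$ be the corresponding finite-dimensional subspace. For $w$ near $w_0$, the operators $X(w)$ and $Q(w)$ preserve $\HH_S$ and equal $q_\infty$ on its orthogonal complement. Writing $\det$ for the top exterior power, define near $w_0$
$$\LL_T(w)=\det\bigl(Q(w)\HH_S\bigr)\otimes\det\bigl(q_\infty\HH_S\bigr)^* .$$
We use the induced metric, the connection induced by $Q\circ d$ on the first factor, and the trivial connection on the second. Enlarging $S$ adds the same constant subspace to $Q(w)\HH_S$ and to $q_\infty\HH_S$. Wedging both factors on the right with the same orthonormal basis of that subspace identifies the two lines. This identification does not depend on the basis, is transitive, and preserves metric and connection. So $\LL_T$ is defined on the whole plane.

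Suppose that a motion $g$, with rotation part $\lambda$, matches the tiles of $T$ and $T'$ within distance $L+2r+2$ of $w_0$ and $gw_0$. For the smallest choice of $S$, consider the unitary $\HH_S\to\HH_{gS}$ that sends $\delta_t$ to $\delta_{gt}$ and acts by $\rho_\lambda$ on $\CC^2$. It intertwines $X(w)$ with $X(gw)$, and $q_\infty$ with $q_\infty$. These unitaries are compatible with composition, and they induce the required lifts. Thus $\LL$ is a local line bundle.

The curvature of $Q\circ d$ is $Q\,dQ\wedge dQ$. Hence the mean curvature of $\LL$ is
$$\kappa(a,L)=\frac1{2\pi i}\int_\Omega\Tr\bigl(Q[\partial_1Q,\partial_2Q]\bigr)\Big|_{w=0}\,d\mu(T).$$
Along a segment of admissible pairs, $L$ and $r$ stay bounded, so $\kappa(a,L)$ varies continuously. By Proposition \ref{stokes}, it takes its values in the countable set $\FF$. Therefore \emph{$\kappa(a,L)$ does not depend on the admissible pair.}

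\emph{The value of the mean curvature.} Let $(a,L)$ run through a sequence of admissible pairs with $a\to p$, $L\to\infty$ and $r\leqslant L$. Write $\approx$ for equality up to an error whose norm tends to $0$, uniformly in $T$, $w$ and $\zeta$. Put $D_j=L\,\partial/\partial w_j$, so that $D_j\hat q=\widehat{\partial_jq}$. By \eqref{comm}, $p$ commutes with $\hat q$ and $D_j\hat q$ up to such errors. We have $X\approx Y$ and $\|(\zeta-X)^{-1}\|\leqslant4$, so
$$(\zeta-X)^{-1}\approx p(\zeta-\hat q)^{-1}+(1-p)(\zeta-q_\infty)^{-1},\qquad D_jX\approx p\,D_j\hat q .$$
Inserting this in \eqref{riesz} and in its derivative gives $Q\approx Y$ and
$$D_jQ\approx\frac p{2\pi i}\oint(\zeta-\hat q)^{-1}(D_j\hat q)(\zeta-\hat q)^{-1}d\zeta=p\,D_j\hat q .$$
Consequently
$$Q[D_1Q,D_2Q]\approx a\,\hat q\,[D_1\hat q,D_2\hat q].$$
Both sides have rank $O(L^2)$, so their traces differ by $o(L^2)$. Divide by $L^2$, integrate over $\Omega$, and use \eqref{campbell} and \eqref{bott}:
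$$\kappa(a,L)=\frac1{2\pi i}\int_\Omega\sum_{t\in T}\tr a_T(t,t)\,\frac{\beta(-x_t/L)}{L^2}\,d\mu(T)+o(1)=\tau(a)+o(1).$$
The left side is constant and the right side tends to $\tau(p)$.
\end{proof}

\section{Proof of the gap-labelling and computation of the frequencies}

\subsection{Proof of the gap-labelling}

We need one combinatorial statement, which is proved in Section \ref{comput}.

\begin{prop}\label{freq}
Every type of edge or vertex has its frequency in $\frac1{264}\ZZ[\frac15]$. There are two vertex types without rotational symmetry whose frequencies are $\frac2{33}$ and $\frac{17}{440}$.
\end{prop}

\begin{theo}\label{main}
For the pinwheel tiling,
$$\tau^\mu_*\Bigl(K_0\bigl(C(\Omega)\rtimes\RR^2\rtimes S^1\bigr)\Bigr)=\mu^t\bigl(C(\Xi,\ZZ)\bigr)=\frac1{264}\,\ZZ\Bigl[\frac15\Bigr].$$
\end{theo}

\begin{proof}
We prove the chain of inclusions
$$\tfrac1{264}\Zf\ \subset\ \mu^t\bigl(C(\Xi,\ZZ)\bigr)\ \subset\ \tau^\mu_*\bigl(K_0(\Aa)\bigr)\ \subset\ \FF\ \subset\ \tfrac1{264}\Zf .$$

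For the first, let $v$ be one of the two vertex types in Proposition \ref{freq}, and mark one tile in its star. As the star has no rotational symmetry, this marks exactly one tile for each vertex of type $v$. Distinct vertices mark distinct tiles, since the vertex is a specified corner of the marked tile. Given $T\in\Omega$ and $n\geqslant0$, select a tile in a fixed position inside $\sigma^n(t)$, for each marked tile $t$ of $\sigma^{-n}T$. Since $\sigma^{-n}$ is continuous, the tilings of $\Xi$ whose tile at the origin is selected form a clopen set. Its measure is $5^{-n}f(v)$. Now
$$\tfrac2{33}=\tfrac{16}{264},\qquad 5\cdot\tfrac{17}{440}=\tfrac{51}{264},\qquad\gcd(16,51)=1,$$
which gives the first inclusion.

For the second, a clopen set $U\subset\Xi$ defines the diagonal projection onto the tiles $t$ with $Tg_t\in U$. This is a local operator of trace $\mu^t(U)$, so Lemma \ref{discrete} applies.

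The third inclusion follows from Lemma \ref{discrete} and Propositions \ref{bundle} and \ref{stokes}. The fourth is Proposition \ref{freq}.
\end{proof}

\subsection{The frequencies of edges and vertices}\label{comput}

We now prove Proposition \ref{freq}. The substitution preserves $\mu$ and multiplies areas by $5$. Hence \emph{$5f(c)$ is the mean number of cells of type $c$ in $\sigma T$, per unit area of $T$.} Mirror-image types have the same frequency. In particular, each of the two tile types has frequency $\frac12$. All the configurations below can be read from Figure \ref{subst}.

\medskip\noindent\textbf{Edges.}
Call an edge \emph{opposed} if its two tiles orient it in opposite ways. The star of an opposed long edge is a rectangle, called a \emph{domino}. Dominoes come in two mirror-image types. The other long edges have a single type, the \emph{kite}. Let $f_D$, $f_K$ and $f'$ be the total frequencies of dominoes, kites and opposed short edges. Each tile has one long edge, so $f_D+f_K=\frac12$.

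The opposed edges of $\sigma T$ arise in three ways.
\begin{itemize}
\item Inside each $\sigma(t)$ there is one opposed long edge, between $t_2$ and $t_3$, and one opposed short edge, between $t_4$ and $t_5$.
\item A short edge becomes a long edge, which is opposed exactly when the short edge was.
\item A long edge becomes five short edges, oriented $(+,+,-,-,+)$ relative to it. In a kite the other side has the same signs, so none is opposed. In a domino the other side has the signs $(-,+,+,-,-)$, so three are opposed.
\end{itemize}
Thus $5f_D=1+f'$ and $5f'=1+3f_D$, which gives
$$f_D=\tfrac3{11},\qquad f_K=\tfrac5{22}.$$
So all types of tiles and of long edges have their frequency in $\frac1{22}\ZZ$.

Call a vertex of $\sigma T$ \emph{new} if it is not the image of a vertex of $T$. Every short edge and every new vertex of $\sigma T$ lies inside a dilated tile or inside a dilated long edge. Its type is determined by its position there and by the type of that tile or long edge. Therefore all edge types have their frequency in $\frac1{22}\ZZ[\frac15]$.

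\medskip\noindent\textbf{Vertices.}
Call a vertex \emph{acute} if all the corners at it are $A$ or $B$. The image of any vertex under $\sigma$ is acute, while every new vertex has a corner $C$ or $M$. So the non-acute vertices of $\sigma T$ are exactly the new ones. By the previous paragraph, their types have their frequency in $\frac1{22}\ZZ[\frac15]$.

Around an acute vertex, long and short edges alternate. We record its type as the cyclic word of its corners, read counterclockwise, with a bar at each long edge. A bar between the last and the first letter is understood. A reflection reverses the word. The substitution sends a corner $A$ to a corner $A$ and a corner $B$ to a corner $B$, exchanging the long and the short side. So it acts on these words by moving all bars one step. This is an involution, which we still denote by $\sigma$.

For an acute type $W$, let $n(W)$ be the mean number, per unit area of $T$, of new vertices of $\sigma T$ whose image in $\sigma^2T$ has type $W$. Then $5f(W)=f(\sigma W)+\frac15n(W)$. Combining this with the same equation for $\sigma W$, we get
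\begin{equation}\label{vertex}
f(W)=\frac{5\,n(W)+n(\sigma W)}{120}.
\end{equation}

It remains to find $n$. Read a corner $C$ or $M$ from its incoming edge to its outgoing edge. Then $\sigma$ replaces $C$ by $BA$ and $M$ by $BB|AA$, with a bar at each end. The two new vertices $(1,0)$ and $(2,0)$ inside $\sigma(t)$ therefore give, up to reflection,
$$BB|AA|AA|BB\qquad\text{and}\qquad BA|AA|BB|AB .$$
The four new vertices $(-1,1),(0,1),(1,1),(2,1)$ on the dilated long edge give the following half-words, read from left to right in Figure \ref{subst}:
$$u_1=BB|AA,\qquad u_2=BA|AB,\qquad u_3=AA|BB,\qquad u_4=AB|BA .$$
In a kite, $u_i$ is completed by its own reverse. In a domino, it is completed by $u_{5-i}$. Up to reflection, only four words occur. The last column below is the total of $n$ over the word and its mirror image.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{word}&\text{comes from}&\text{total of }n\\ \hline
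W_1=BB|AA|AA|BB&(1,0);\ \text{kite, }i=1,3&1+2f_K=16/11\\
W_2=BA|AB|BA|AB&\text{kite, }i=2,4&2f_K=5/11\\
W_3=BB|AA|AB|BA&(2,0);\ \text{domino, }i=1,4&1+2f_D=17/11\\
W_4=BA|AB|AA|BB&\text{domino, }i=2,3&2f_D=6/11
\end{array}$$

The words $W_1$ and $W_2$ are their own mirror images, and $n$ vanishes on
$$\sigma W_1=BA|AA|AB|BB\qquad\text{and}\qquad\sigma W_2=AA|BB|AA|BB .$$
For $j=3,4$, the word $\sigma W_j$ is the mirror image of $W_j$ and differs from $W_j$, so each of the two receives half of the total. Formula \eqref{vertex} now gives
$$f(W_1)=\tfrac2{33},\qquad f(\sigma W_1)=\tfrac2{165},\qquad f(W_2)=\tfrac5{264},\qquad f(\sigma W_2)=\tfrac1{264},$$
$$f(W_3)=f(\sigma W_3)=\tfrac{17}{440},\qquad f(W_4)=f(\sigma W_4)=\tfrac3{220},$$
and $f(W)=0$ for every other word. All these numbers lie in $\frac1{264}\ZZ[\frac15]$. No nontrivial cyclic shift preserves $W_1$ or $W_3$, so these two stars have no rotational symmetry. This proves Proposition \ref{freq}. \qed

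\medskip
As a check, the eight frequencies add up to $\frac15$. This is the expected value, since Euler's formula gives one vertex per unit area, and the acute vertices are the dilated vertices of $\sigma^{-1}T$.

\section{Conclusion}

Section 3 bounds the gap labels by frequencies of stars, each star being counted once whether or not it is symmetric. The group $\mu^t(C(\Xi,\ZZ))$ instead counts patches with a marked tile, and so counts a star with a half-turn symmetry twice. For example, the symmetric star $\sigma W_2$ has frequency $\frac1{264}$, but marking one of its tiles gives a clopen set of measure $\frac1{132}$. In the proof above, the missing factor $2$ is supplied by the asymmetric star $W_3$, whose frequency $\frac{17}{440}$ has a denominator divisible by $8$.

The constructions of Section 3 use very little about the shape of the pinwheel tiles. For other planar tilings with rotations, such as the $(m,n)$-pinwheel tilings mentioned in \cite{Mou1}, it is this comparison between marked and unmarked frequencies that would have to be checked.

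\end{document}
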